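# The Price of Consistent Planning: Optimal Guarantees for Minimax Weighted Expected Regret in Decision Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

An agent who minimizes worst-case expected regret may abandon her best plan before completing it. Halpern and Leung asked how consistent planning should be defined for such an agent. We address this question by finding the best guarantee that a planning procedure can give without commitment. For every weighted set of probabilities, backward induction with likelihood updating, with regret computed against all remaining plans, comes within an explicit factor $\kappa$ of the best committed plan, whatever the horizon. No procedure without commitment has a better factor, even if it is randomized, history dependent, and unrelated to any preference order. If regret is instead computed against only the plans that would be carried out, the factor grows exponentially with the horizon for every non-Bayesian agent. We also determine how much commitment is needed to improve on $\kappa$. With $n$ mutually exclusive hypotheses, $\kappa=n$, and a factor $\rho\in(1,n)$ requires, and can be achieved with, $\Theta\big(n\log\frac{\rho}{\rho-1}\big)$ bits of memory.

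## 1 Introduction

A plan is useful only if the agent who makes it will follow it. When beliefs are ambiguous, she often will not.

Consider a gardener whose soil is either acidic or alkaline. She has no basis for assigning probabilities to these hypotheses. A fair coin determines whether she is sent beans or corn, after which she must treat the soil with lime or sulfur. Table 1 gives her payoffs.

| Crop | Treatment | Acidic | Alkaline |
|---|---|---|---|
| beans | lime | 10 (0) | 0 (10) |
| beans | sulfur | 1 (9) | 10 (0) |
| corn | lime | 10 (0) | −1 (11) |
| corn | sulfur | 0 (10) | 10 (0) |

*Table 1: The gardener's payoffs, with regrets in parentheses.*

The plan "lime for beans, sulfur for corn" has expected regret 5 under both hypotheses. But once either crop arrives, sulfur has the smaller worst-case regret. She therefore always uses sulfur, and her worst-case expected regret is 9.5. By her own standard, one step of planning has cost her almost a factor of 2. Does this loss compound over many steps? Could a better way of planning avoid it?

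We study these questions for *minimax weighted expected regret* (MWER), the rule axiomatized by Halpern and Leung [7]. (Cattaneo [2] studied a closely related statistical criterion.) It includes minimax regret, minimax expected regret, and subjective expected utility (SEU). The usual response to dynamic inconsistency is *consistent planning* [19, 20], in which the agent predicts her later choices and works backward. Since regret depends on a menu, this can be done in several ways. The agent might compare her options with all plans, or, as in Hayashi's work [11], only with the *viable* ones, those that she would really follow. Halpern and Leung regarded both as defensible, and left the definition and axiomatization of consistent planning with regret open; see also [8].

We compare definitions by their *price*: the worst ratio, over all decision trees, between the regret incurred and the least regret attainable with commitment. The price does not depend on the scale or origin of utility. We obtain three main results.

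First, every weighted set of probabilities has an explicit index $\kappa$ such that consistent planning with likelihood updating and the menu of all remaining plans has price exactly $\kappa$, and *no procedure without commitment has a smaller price* (Theorem 1). For the gardener, $\kappa=2$. Both design choices matter: the viable menu and measure-by-measure updating can each make the price infinite.

Second, every procedure without commitment is matched by a Bayesian. There is a single prior whose SEU maximizer has a price at least as good under all weighted sets simultaneously (Theorem 2).

Third, we measure commitment by the number of bits that the agent can pass to her later selves. For $n$ mutually exclusive hypotheses and every target price, we determine the number needed up to an absolute constant factor (Theorem 3).

Most earlier work asks when dynamic consistency holds exactly. Hammond [9] and Epstein and Le Breton [5] derive Bayesian conclusions from it. Epstein and Schneider [6], Hayashi [12], and Halpern and Leung [8] give conditions under which it is compatible with ambiguity or regret, and Lim and Park [15] axiomatize statistical criteria designed to satisfy it. McClennen [16] and Hanany and Klibanoff [10] obtain it by letting later choices depend on the original plan. Our lower bounds assume no consistency property and no axioms on preferences.

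The closest quantitative work is that of Iancu, Petrik, and Subramanian [13], who study multiplicative approximations of a risk measure by time-consistent ones on a fixed scenario tree. We bound the performance of arbitrary procedures, over all trees. Yanç [21] measures the loss from rebuilding an ambiguity set as data arrive, and Kleinberg and Oren [14] use worst-case ratios to study present bias. Approximating a minimax problem by a single scenario is standard in robust optimization, where averaging $n$ scenarios gives a factor $n$ [1]. Theorem 1 shows that, in decision trees, this factor cannot be improved without commitment.

Sections 2 and 3 set up the model. Section 4 treats planning without commitment, Section 5 the choice of menu and updating rule, and Section 6 limited commitment. The main lower bounds are proved in the appendix.

## 2 Weighted Sets and Decision Trees

Let $S$ be a finite set of at least two states. A *weighted set* $\mathcal P^+$ consists of pairs $(\Pr,\alpha_{\Pr})$, where $\Pr$ is a probability on $S$ and the weights $\alpha_{\Pr}\in[0,1]$ have supremum 1. For $r\in\mathbb R^S_+$, put
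$$\|r\|=\sup_{\Pr}\ \alpha_{\Pr}\sum_s\Pr(s)r(s)=\max_{p\in C}\,p\cdot r,$$
where $C$ is the smallest closed, convex, downward-closed subset of $\mathbb R^S_+$ containing all the vectors $\alpha_{\Pr}\Pr$.

Write $e_s$ for the unit vectors and $\mathbf 1$ for their sum. Let $\bar p(s)=\|e_s\|$ be the upper weighted probability of $s$. We assume throughout that $\bar p(s)>0$ for all $s$. Note that $\bar p(s)e_s\in C$.

**Definition 1.** The *index* of $\mathcal P^+$ is
$$\kappa=\min\{t:\bar p\in tC\}=\max\{\bar p\cdot r: r\ge0,\ \|r\|\le1\}.$$

The two expressions agree by the separating hyperplane theorem. For all $r\ge0$,
$$\|r\|\le\bar p\cdot r\le\kappa\|r\|.\tag{1}$$
Thus $\kappa=1$ exactly when $\|\cdot\|$ is linear, in which case MWER is SEU. We always have $\kappa\le|S|$. If $\mathcal P^+$ has $n$ members, then $\kappa\le n$. Equality holds if they have positive weights and disjoint supports, and we then speak of $n$ *mutually exclusive hypotheses*. For one toss of a coin whose bias lies in $[1/3,2/3]$, with all weights 1, we have $\kappa=4/3$.

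To allow noisy observations, we take the set of *worlds* to be $\Omega=S\times[0,1)$, with the second coordinate uniform and independent of the first under every measure. An *event* is a Borel subset of $\Omega$ that has positive probability given some state. For a bounded measurable function $\varphi$ on an event $E$, define the vector
$$\langle\varphi\rangle_E(s)=\int_{\{\omega:(s,\omega)\in E\}}\varphi(s,\omega)\,d\omega .$$
*Likelihood updating* [7] conditions each measure on $E$, multiplies its weight by the probability that it gave to $E$, and renormalizes the weights. After this update, the maximum weighted expectation of $\varphi\ge0$ is $\|\langle\varphi\rangle_E\|/\|\langle1\rangle_E\|$.

A *decision tree* is a finite ordered tree with an event $E_v$ at each node $v$, the root having $\Omega$.

- The children of a *decision node* have the same event as their parent.
- The events of the children of a *nature node* partition the event of their parent.
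- A leaf carries a bounded measurable real-valued utility function on its event.

We write $\langle\cdot\rangle_v$ for $\langle\cdot\rangle_{E_v}$. A leaf has *loss* $r\in\mathbb R^S$ if its utility in world $(s,\omega)$ is $-r(s)$.

A *plan at $v$* selects a child at every decision node in the subtree rooted at $v$. A plan $\pi$ determines a utility function $u_\pi$ on $E_v$. Let $u^*$ be the pointwise maximum of $u_\pi$ over plans at the root. The *regret vector* of such a plan is $r_\pi=\langle u^*-u_\pi\rangle_\Omega$, and its maximum weighted expected regret is $\|r_\pi\|$. Regret vectors of randomized plans are obtained by averaging. Let $\mathrm{OPT}(T)$ be the least value of $\|r_\pi\|$ over randomized plans in the tree $T$.

## 3 Planning Procedures

**Definition 2.** *Consistent planning* constructs a plan $\sigma_v$ at every node $v$, starting from the leaves. At a nature node it combines the plans of the children. At a decision node it selects the first child $v'$ minimizing
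$$\|\langle u_v^*-u_{\sigma_{v'}}\rangle_v\|,$$
and continues with $\sigma_{v'}$. The benchmark $u_v^*$ depends on the menu.

- For the *initial menu*, it is the restriction of $u^*$ to $E_v$.
- For the *remaining menu*, it is the maximum of $u_\pi$ over all plans at $v$.
- For the *viable menu*, it is the maximum of $u_{\sigma_{v'}}$ over the children $v'$ of $v$.

This is MWER with likelihood updating, applied to the continuations that the agent expects to follow. We compare it with a much larger class of procedures.

The *history* of a node lists, for each step from the root, the type of node, the index of the child reached, and that child's event. The *view* at a node consists of its history, its whole subtree, and the function $u^*$.

**Definition 3.** A *procedure with $m$ memory values* starts by drawing a value in $\{1,\dots,m\}$ from a distribution that may depend on the whole tree. At a decision node, it draws a child and a new value from a distribution determined by the view and the current value. At a nature node, it draws a new value from a distribution determined by the view, the current value, and the child reached. Each draw uses fresh randomness. The procedure is *without commitment* if $m=1$.

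A procedure may be tailored to $\mathcal P^+$, and need not be continuous or computable. Even without commitment, it knows everything that has happened and everything that can still happen. Through $u^*$ it can also take forgone opportunities into account. What it cannot do is consult the other branches of the tree, or an earlier resolution based on them. Thus the case $m=1$ covers naive and sophisticated agents, all three menus, and arbitrary ways of updating beliefs on observations. For larger $m$, the agent can leave herself an instruction of $\log_2m$ bits and rewrite it at each step.

**Definition 4.** The *price* of a procedure is the least $\rho$ such that, in every tree $T$, its expected regret vector $r$ satisfies $\|r\|\le\rho\,\mathrm{OPT}(T)$. It is infinite if there is no such $\rho$.

## 4 Characterizing the Optimal Guarantee

**Theorem 1.** *For every $\mathcal P^+$, consistent planning with the remaining menu or the initial menu has price exactly $\kappa$. Every procedure without commitment has price at least $\kappa$.*

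*Proof of the upper bound.* For both menus, $u_v^*\ge u_\pi$ for all plans $\pi$ at $v$, and $u_v^*\ge u_{v'}^*$ on $E_{v'}$ for every child $v'$. We prove by induction that, for all plans $\pi$ at $v$,
$$\|\langle u_v^*-u_{\sigma_v}\rangle_v\|\le\bar p\cdot\langle u_v^*-u_\pi\rangle_v.\tag{2}$$
At a leaf, this is the first inequality in (1).

Let $v'$ be a child of $v$. The vector $d=\langle u_v^*-u_{v'}^*\rangle_{v'}$ is nonnegative, so $\|d\|\le\bar p\cdot d$. Adding this to (2) at $v'$, and using subadditivity of $\|\cdot\|$, gives
$$\|\langle u_v^*-u_{\sigma_{v'}}\rangle_{v'}\|\le\bar p\cdot\langle u_v^*-u_\pi\rangle_{v'}\tag{3}$$
for all plans $\pi$ at $v'$. If $v$ is a nature node, sum (3) over its children. If $v$ is a decision node, apply (3) to the child selected by $\pi$, and note that the left side is no larger for the child selected by $\sigma_v$. This proves (2).

At the root, (2) extends to randomized $\pi$ by linearity. Hence $\|r_\sigma\|\le\bar p\cdot r_\pi\le\kappa\|r_\pi\|$. ∎

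The optimal procedure is not unique. By (1), an SEU maximizer whose prior is proportional to $\bar p$ also has price at most $\kappa$. (With unit weights, this prior is Shtarkov's normalized maximum likelihood distribution [18].) Unlike the consistent planner, she need not respect the MWER preferences even in a one-step problem. The next result shows that there is always a Bayesian competitor of this kind.

**Theorem 2.** *For every procedure without commitment there is a prior on $S$ such that, for every weighted set on $S$, the price of maximizing expected utility with that prior is at most the price of the procedure.*

We sketch the argument for Theorem 2 and the lower bound in Theorem 1; the proofs are in Sections A.1–A.3. With each subtree we associate two concave functions of a prior. One gives the least expected loss of any plan. The other gives the least expected loss of the procedure, over its $m$ memory values. Coin tosses correspond to sums of these functions, and decisions to minima. Passing to a limit along a suitable sequence of histories yields a monotone sublinear operator $H$. Roughly, $Hf$ describes how good the available plans can be in a tree where the procedure does no better than $f$. Since there are only $m$ memory values, every $f$ lies below a minimum of $m$ linear functions that has the same image under $H$. For $m=1$, this forces the images of all linear functions to be proportional, and the constants of proportionality give the prior.

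Successive decisions are essential to the lower bound. No example with the shape of the gardener's problem could prove it.

**Proposition 1.** *If $\mathcal P^+$ has $n$ members, some procedure without commitment has regret at most $\frac{n+1}2\mathrm{OPT}(T)$ in every tree $T$ with at most one decision node on each path.*

*Proof.* Let $p^1,\dots,p^n$ be the vectors $\alpha_{\Pr}\Pr$. At a decision node, draw $U$ uniformly from $[0,1]^n$ and maximize conditional expected utility for the prior proportional to $\sum_iU_ip^i$. Since no path has two decisions, the expected regret vector $r$ is the same as if all nodes shared one draw.

The function $G(U)=\min_\pi\sum_iU_i\,p^i\cdot r_\pi$ is nonnegative, piecewise linear, and at most $\mathrm{OPT}(T)\sum_iU_i$. Almost everywhere, $\partial_iG$ equals $p^i\cdot r_\pi$ for the chosen plan $\pi$. Integrating over $U_i$ gives
$$p^i\cdot r=\mathbb E\,[G(1,U_{-i})-G(0,U_{-i})]\le\Big(1+\frac{n-1}2\Big)\mathrm{OPT}(T).\qquad∎$$

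The same ratio was obtained, by a different rule, for the analogous problem of scheduling tasks independently of one another [4].

Statisticians often measure regret against the best plan for the state $s$, rather than for the world $(s,\omega)$. Our three theorems also hold under that convention, using the remaining menu in Theorem 1. In the proof above, replace $\langle u_v^*\rangle_v$ by the coordinatewise maximum of the vectors $\langle u_\pi\rangle_v$, which is additive at nature nodes. In the appendix, both benchmarks are zero.

## 5 The Menu and the Updating Rule

We call the leaves with losses $M(\mathbf 1-e_s)$, $s\in S$, *anchors*. Adding them to a menu of nonnegative losses makes the benchmark zero. For large $M$, they are too bad to be chosen.

**Proposition 2.** *If $\kappa>1$, there are $k$ and $\gamma>1$ with the following property. For every $L$ there is a tree of depth $kL$ with $\mathrm{OPT}\le1$ in which consistent planning with the viable menu has regret at least $\gamma^L-1$ in every state.*

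*Proof.* The finite sums of vectors $a-b$, where $a,b\ge0$ and $\|a\|<\|b\|$, form a convex cone. Suppose that it contains no strictly positive vector. By separation, there is a nonzero $w\ge0$ such that $\|a\|<\|b\|$ implies $w\cdot a\le w\cdot b$. By scaling, $w\cdot a/\|a\|$ is then constant on nonzero $a\ge 0$. So $\|\cdot\|$ is linear, contradicting $\kappa>1$.

We can therefore choose pairs with $\|a_i\|<\|b_i\|$ and $\sum_{i=1}^k(a_i-b_i)\ge\mathbf 1$. Let $B$ be the largest coordinate of $\sum_ib_i$. Let $D_i$ consist of $a_i$ and anchors of norm greater than $\|a_i\|$.

Suppose that the agent incurs loss $y$ in some tree, and let $t>0$. Form a decision node whose children are that tree and leaves with losses $y+t(d-b_i)$, $d\in D_i$. Against the viable menu, their regret vectors are $tb_i$ and $td$. So she now incurs $y+t(a_i-b_i)$.

If $y\ge\mu\mathbf 1$ with $\mu>0$, do this for $i=1,\dots,k$ in turn, with $t=\mu/B$. All new losses are nonnegative, and her final loss is at least $\gamma\mu\mathbf 1$, where $\gamma=1+1/B$. Start from a leaf with loss $\mathbf 1$ and repeat $L$ times. That leaf remains reachable, so the least available loss in each state lies in $[0,1]$, and $\mathrm{OPT}\le1$. The agent's loss is at least $\gamma^L\mathbf 1$. ∎

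To compare updating rules, let $\mathcal P^+$ consist of the $n=|S|$ point masses, with weights $\alpha_s$. Consider rules that, on an event with strictly positive likelihood vector $\ell=\langle1\rangle_E$, assign positive weights $\beta_s$ that depend only on $\ell$ up to scale.

**Proposition 3.** *If $\beta$ is not proportional to $(\alpha_s\ell_s)_s$ for some such $\ell$, then consistent planning with this rule has price greater than $n$, for each of the three menus. With measure-by-measure updating, where $\beta=\alpha$, the price is infinite.*

*Proof.* Put $w_s=\beta_s/(\alpha_s\ell_s)$, and let $i$ minimize $w_s$. Nature reveals whether $E$ holds. If it does not, the loss is zero. If it does, nature also reveals a uniformly random label $j\in S$, independent of the state. The agent then chooses among large anchors and the two losses
$$\frac{e_j}{\alpha_j\ell_j},\qquad(1-\eta)\frac{w_j}{w_i}\,\frac{e_i}{\alpha_i\ell_i},$$
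where $0<\eta<1$. Their updated weighted regrets are $w_j$ and $(1-\eta)w_j$, so she takes the second. Her ex ante regret is $(1-\eta)\sum_jw_j/(nw_i)$, whereas always taking the first gives $1/n$. The price is thus at least $\sum_jw_j/w_i$. This exceeds $n$ unless $w$ is constant. For $\beta=\alpha$, it is unbounded as $\ell$ varies. ∎

| Procedure | Price |
|---|---|
| Remaining or initial menu, likelihood updating | $n$ |
| Viable menu, likelihood updating | $\infty$ |
| Any of the three menus, measure-by-measure updating | $\infty$ |
| Best procedure without commitment | $n$ |

*Table 2: Prices for $n$ weighted point masses.*

## 6 Limited Commitment

If the gardener could leave herself a note, she could carry out her best plan. In a large tree, how long must the note be?

**Theorem 3.**

*(a) For every $\mathcal P^+$, every procedure with $m$ memory values has price at least $\kappa/(16\lceil8\ln(2m)\rceil)$.*

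*(b) If $\mathcal P^+$ has $n$ members and $1<\rho<n$, some procedure with $\log m=O\big(n\log\frac\rho{\rho-1}\big)$ has price at most $\rho$.*

*(c) If $\mathcal P^+$ consists of $n$ mutually exclusive hypotheses and $1<\rho<n$, every procedure with price at most $\rho$ has $\log m=\Omega\big(n\log\frac\rho{\rho-1}\big)$.*

*The implied constants are absolute.*

In particular, for $n$ mutually exclusive hypotheses, the best price with $k$ bits is $\Theta(1+n/(k+1))$. Parts (a) and (c) are proved in Sections A.4 and A.5. Part (b) uses a grouping of hypotheses similar to the scenario aggregation of [3].

*Proof of (b).* Split $\{1,\dots,n\}$ into $N=\lceil n/d\rceil$ groups of size at most $d$, and fix a positive integer $L$. For a probability vector $\lambda$ on $\{1,\dots,n\}$ and an index $i$ in group $G$, set
$$w_i=\frac{\lfloor L\lambda(G)\rfloor+1}{L}.$$
Then $w\ge\lambda$ and $\sum_iw_i\le d+n/L$. The set $W$ of vectors obtained in this way has at most $\binom{L+N}{N}$ elements.

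If $\rho\le2$, take $d=1$ and $L=\lceil n/(\rho-1)\rceil$, so that $\ln|W|\le n\ln\big(e(2+\frac1{\rho-1})\big)$. If $\rho>2$, take $d=\lfloor\rho/2\rfloor$ and $L=\lceil2n/\rho\rceil$, so that $\ln|W|\le L+N=O(n/\rho)$. In both cases $\sum_iw_i\le\rho$, and $\log|W|$ has the required order.

Let $p^1,\dots,p^n$ be the vectors $\alpha_{\Pr}\Pr$. With $w\in W$ in memory, the agent maximizes expected utility by backward induction, using the prior proportional to $\sum_iw_ip^i$. Let $a_w$ be the resulting regret vector, and let $r$ be that of an optimal plan. For each $\lambda$, the corresponding $w$ satisfies
$$\sum_i\lambda_i\,p^i\cdot a_w\le\sum_iw_i\,p^i\cdot a_w\le\sum_iw_i\,p^i\cdot r\le\rho\,\mathrm{OPT}(T).$$
By the minimax theorem, some distribution on $W$ has $\|\mathbb E\,a_w\|\le\rho\,\mathrm{OPT}(T)$. The agent draws $w$ from it at the start and never changes it. ∎

## 7 Conclusion

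Consistent planning with regret has a definition that is optimal in the worst case: update by likelihood, and keep in the menu even those plans that will not be followed. Its loss does not compound with the horizon, and only commitment can improve its guarantee.

This justification concerns performance. We have not given a behavioral axiomatization in the style of Siniscalchi [19], which was the other part of the question in [7]. Our lower bounds range over trees of unrestricted depth and stakes, and do not say how quickly the best ratio approaches $\kappa$ as the depth grows. It also remains to find the exact tradeoff between memory and price for each individual weighted set.

## Appendix A: Proofs of the Lower Bounds

Fix a procedure with $m$ memory values and finite price $\rho$.

### A.1 Removing the dependence on history

Let $\mathcal F$ be the set of nonnegative, concave, positively homogeneous functions on $O=(0,\infty)^S$. We identify $r\in\mathbb R^S_+$ with the function $x\mapsto r\cdot x$, and write $\wedge$ for the pointwise minimum. A function is *$m$-simple* if it is the minimum of at most $m$ vectors in $\mathbb R^S_+$.

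Give $\mathcal F$ the topology of uniform convergence on compact subsets of $O$. It is separable and metrizable, and sums, minima, and scaling are continuous. For sequences in $\mathcal F$, pointwise convergence implies convergence in this topology [17, Theorem 10.8]. Taking supergradients on a countable dense set shows that each $f\in\mathcal F$ is a decreasing limit of finite minima of vectors in $\mathbb R^S_+$.

Put $\|f\|=\sup_{C\cap O}f$. The point $p_0=\bar p/\kappa$ lies in $C\cap O$, so $C\cap O$ is dense in $C$. Hence $\|f\|=\max_Cf$ whenever $f$ extends continuously to $\mathbb R^S_+$. In particular, the notation agrees with that for vectors.

**Lemma 1.** *The function $\|\cdot\|$ is finite and continuous on $\mathcal F$. Every sequence of $m$-simple functions with bounded norms has a subsequence converging to an $m$-simple function.*

*Proof.* For $0<\delta<1$, the set $K=(1-\delta)C+\delta p_0$ is a compact subset of $C\cap O$. Concavity gives $(1-\delta)\|f\|\le\max_Kf\le\|f\|$, which proves the first claim.

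For the second, pass to a subsequence along which each of the $m$ vectors either converges or has coordinate sum tending to infinity. At least one converges, because the minima are bounded at $p_0$. Those that do not converge tend to infinity at every point of $O$, and so disappear from the limit. ∎

**Lemma 2.** *There is a closed set $R\subseteq\mathcal F^2$, constructed from the procedure alone, with the following properties.*

1. *$(r,r)\in R$ for all $r\in\mathbb R^S_+$.*
2. *If $(g,f)\in R$, $f'\in\mathcal F$, and $f'\le f$, then $(g,f')\in R$.*
3. *If $(g,f)\in R$, then $\|f\|\le\rho\|g\|$.*
4. *If $(g,f)\in R$, then $(g,f')\in R$ for some $m$-simple $f'\ge f$.*
5. *$R$ is closed under componentwise sums and minima, and under multiplication by positive scalars.*

*Proof.* **Step 1: a relation for each history.** Let $h_0$ be the history in which the root is a decision node and its first child is taken. We consider only histories obtained from $h_0$ by binary decisions and coin tosses. A coin toss splits an event $S\times J$ by halving the interval $J$. Write $E_h$ for the event after $h$. An *$h$-tree* is a tree on $E_h$ built from these two kinds of nodes and from leaves with losses in $\mathbb R^S_+$.

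Suppose that the procedure enters an $h$-tree $T$ with history $h$, memory value $j$, and $u^*=0$. Let $u_j$ be the utility function that it obtains, averaged over its random draws. By Definition 3, this does not otherwise depend on the surrounding tree. Define
$$f_{h,T}=\bigwedge_{j=1}^m\langle-u_j\rangle_{E_h},\qquad g_{h,T}=\bigwedge_\pi\langle-u_\pi\rangle_{E_h},$$
where $\pi$ ranges over the plans in $T$. Let
$$R_h=\{(g,f)\in\mathcal F^2:\ g_{h,T}\le g\text{ and }f_{h,T}\ge f\text{ for some }h\text{-tree }T\}.$$
A single leaf shows that $R_h$ has property 1. Properties 2 and 4 are immediate.

Let $T$ have subtrees $T_1,T_2$, reached by histories $h',h''$. If the root of $T$ is a coin toss, then $g_{h,T}=g_{h',T_1}+g_{h'',T_2}$. Each loss vector of the procedure in $T$ is the sum of a mixture of its loss vectors in $T_1$ and a mixture of those in $T_2$. So $f_{h,T}\ge f_{h',T_1}+f_{h'',T_2}$.

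If the root is a decision node, then $g_{h,T}=g_{h',T_1}\wedge g_{h'',T_2}$. Each loss vector of the procedure is now a mixture of its loss vectors in the two subtrees, so $f_{h,T}\ge f_{h',T_1}\wedge f_{h'',T_2}$. Thus
$$R_{h'}+R_{h''}\subseteq R_h\ \text{ for a coin toss},\qquad R_{h'}\wedge R_{h''}\subseteq R_h\ \text{ for a decision}.\tag{4}$$
A pair is unchanged by adding $(0,0)$, or by taking its minimum with $(r,r)$ for sufficiently large $r$. Therefore (4) implies that $R_{h'}\subseteq R_h$ whenever $h'$ extends $h$.

It is therefore enough to check property 3 for $R_{h_0}$. Given an $h_0$-tree $T$, form a decision node whose first child is $T$ and whose other children are the anchors $M(\mathbf 1-e_s)$. In this tree $u^*=0$, and the minimax theorem gives $\mathrm{OPT}\le\|g_{h_0,T}\|$. Let $\delta_M$ be the probability that the procedure takes an anchor. Its regret vector $a$ has coordinate sum at least $\delta_MM$, and satisfies
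$$(1-\delta_M)\|f_{h_0,T}\|\le\|a\|\le\rho\|g_{h_0,T}\|.$$
Neither $f_{h_0,T}$ nor $g_{h_0,T}$ depends on $M$. So $a$ stays bounded and $\delta_M\to0$ as $M\to\infty$. Property 3 follows.

**Step 2: taking limits.** The *upper limit* of sets $Q_1,Q_2,\dots$ is the closed set of all limits of sequences $z_i\in Q_{k_i}$ with $k_i\to\infty$. If every $Q_k$ has properties 1–4, so does the upper limit. Property 1 is clear. For the others, let $(g_i,f_i)\to(g,f)$. Property 2 holds because $f_i\wedge f'\to f'$ when $f'\le f$. Property 3 holds by continuity. For property 4, choose $m$-simple $f_i'\ge f_i$ with $(g_i,f_i')\in Q_{k_i}$. Since $\|f_i'\|\le\rho\|g_i\|$, Lemma 1 provides a subsequence converging to the required function.

**Step 3: choosing the histories.** Let $U_1,U_2,\dots$ be a countable base of $\mathcal F^2$. Given $h_{k-1}$, let $h_k$ be an extension with $R_{h_k}\cap U_k=\emptyset$ if there is one. Otherwise let $h_k=h_{k-1}$. Let $R'$ be the upper limit of the decreasing sets $R_{h_k}$.

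We claim that if $z\in R'$ and $U$ is a neighborhood of $z$, then for all large $k$, the set $R_h$ meets $U$ for *every* extension $h$ of $h_k$. Choose $i$ with $z\in U_i\subseteq U$. Since $z$ lies in the closure of $R_{h_i}$, that set meets $U_i$. So no extension avoiding $U_i$ was available at stage $i$, which proves the claim.

Now let $z,z'\in R'$, and let $W$ be a neighborhood of $z+z'$. Choose neighborhoods $U,U'$ of $z,z'$ with $U+U'\subseteq W$. Apply the claim to the two outcomes of a coin toss after $h_k$. By (4), $R_{h_k}$ meets $W$ for all large $k$. Hence $z+z'\in R'$. The same argument with a decision gives $z\wedge z'\in R'$.

**Step 4: scaling.** Since $R'$ is closed under sums, the sets $R'/k!$ increase with $k$. Each has properties 1–4. Their union is closed under sums, minima, and positive rational multiples. Let $R$ be the closure of this union, which is also the upper limit of these sets. It has properties 1–4 by Step 2, and property 5 by continuity. ∎

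### A.2 Defining an operator on concave functions

For $f\in\mathcal F$, let $Hf$ be the pointwise infimum of $\{g:(g,f)\in R\}$.

**Lemma 3.** *$H$ maps $\mathcal F$ to $\mathcal F$, and:*

*(a) $Hf\le f$;*

*(b) $H$ is monotone, positively homogeneous, and subadditive;*

*(c) for every $f$ there is an $m$-simple $f'\ge f$ with $Hf'=Hf$;*

*(d) $\|f\|\le\rho\|Hf\|$.*

*Proof.* Properties 1 and 5, together with closedness, give $(f,f)\in R$. So $Hf\in\mathcal F$ and (a) holds.

Choose countably many $g_i$ with $(g_i,f)\in R$ whose infimum agrees with $Hf$ on a countable dense set. Both functions are concave, hence continuous, so they agree on $O$. Thus $g_1\wedge\dots\wedge g_k\to Hf$, and $(Hf,f)\in R$.

Part (b) now follows from properties 2 and 5, and (d) from property 3. Property 4 gives an $m$-simple $f'\ge f$ with $Hf'\le Hf$, and monotonicity gives equality. ∎

### A.3 Defining the prior

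**Lemma 4.** *If $m=1$, there are $w\in\mathbb R^S_+$ and $c\in\mathcal F$, determined by $H$, such that $He_s=w_s\,c$ for all $s$.*

*Proof.* For $x\in O$ and $a\in\mathbb R^S_+$, put $N_x(a)=(Ha)(x)$. The function $N_x$ is monotone and sublinear, and $0\le N_x(a)\le a\cdot x$. It is therefore convex and Lipschitz. It is either identically zero or positive on $O$.

We first show that the functions $N_x$ have a common minimizer on every segment $[a,b]\subseteq\mathbb R^S_+$. By Lemma 3(c), there is a linear function $r\ge a\wedge b$ with $Hr=H(a\wedge b)$. Since $r\cdot y\ge\min(a\cdot y,b\cdot y)$ for all $y\ge0$, the minimax theorem gives a point $r'\in[a,b]$ with $r'\le r$. For all $d\in[a,b]$ we have $a\wedge b\le d$, and so
$$Hr'\le Hr=H(a\wedge b)\le Hd.$$

Now suppose that $N_x$ and $N_y$ are nonzero, and that both are differentiable at $a\in O$. By homogeneity, the gradients of $\ln N_x$ and $\ln N_y$ at $a$ both have inner product 1 with $a$. If they differ, they are linearly independent. There is then a direction $d$ in which $N_x$ has positive derivative and $N_y$ has negative derivative. Consider a short segment $\{a+td:|t|\le\delta\}$. By convexity, all minimizers of $N_x$ on it have $t<0$, and all minimizers of $N_y$ have $t>0$. This is a contradiction.

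Thus the locally Lipschitz function $\ln N_x-\ln N_y$ has zero gradient almost everywhere, and is constant on $O$. By continuity, $N_x$ and $N_y$ are proportional on $\mathbb R^S_+$. By Lemma 3(d), some $N_y$ is nonzero. Take $w_s=N_y(e_s)$ and $c=H\mathbf 1/N_y(\mathbf 1)$. ∎

*Proof of the lower bound in Theorem 1.* Lemma 3(a) gives $w_sc(x)\le x_s$ for all $s$. So $c(x)w\in C$ for all $x\in C\cap O$, since $C$ is downward closed. As $C$ is closed, $\|c\|w\in C$. Lemma 3(d) gives $\bar p(s)=\|e_s\|\le\rho\|c\|w_s$. In summary,
$$\bar p\le\rho\|c\|w\qquad\text{and}\qquad\|c\|w\in C.\tag{5}$$
Hence $\bar p\in\rho C$, that is, $\rho\ge\kappa$. ∎

*Proof of Theorem 2.* If the price is infinite for every weighted set, any prior will do. Otherwise, construct $w$ and $c$ as above. They depend only on the procedure, so (5) holds for every weighted set under which the price $\rho$ is finite. In particular, $w$ is strictly positive.

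In any tree, let $a$ be the regret vector of an SEU maximizer with prior proportional to $w$, and let $r$ be that of any randomized plan. By (1) and (5),
$$\|a\|\le\bar p\cdot a\le\rho\|c\|\,w\cdot a\le\rho\|c\|\,w\cdot r\le\rho\|r\|.\qquad∎$$

### A.4 Reducing to finitely many priors

We return to general $m$. Let $\Delta$ be the probability simplex on $S$.

**Lemma 5.** *Suppose that $f\in\mathcal F$ extends continuously to $\mathbb R^S_+$. There is a set $X_f\subseteq\Delta$ of at most $m$ points such that, for all $r\in\mathbb R^S_+$,*
$$r\cdot x\ge f(x)\text{ for all }x\in X_f\quad\Longrightarrow\quad Hf\le r.$$

*Proof.* Let $\psi\in\mathcal F$ be the homogeneous extension of the function $1-\sum_sx_s^2$ on $\Delta$. Then $f_k=f+\psi/k$ is strictly concave on $\Delta$. Choose an $m$-simple $f_k'\ge f_k$ with $Hf_k'=Hf_k$. Each linear piece of $f_k'$ dominates $f_k$, so it equals $f_k$ at no more than one point of $\Delta$.

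List the points of $\Delta$ where $f_k'=f_k$ as an $m$-tuple, padding it arbitrarily if necessary. Pass to a subsequence along which these tuples converge, and let $X_f$ be the set of entries of the limit.

Suppose that $r\ge f$ on $X_f$, and put $r'=r+\delta\mathbf 1$ with $\delta>0$. For large $k$ in the subsequence, $r'>f_k$ at every point of $\Delta$ where $f_k'=f_k$. So $f_k'-f_k$ is bounded away from zero on the compact set $\{x\in\Delta:r'\cdot x\le f_k(x)\}$. Outside this set, both $f_k'$ and $r'$ dominate $f_k$. Hence, for small $t>0$,
$$f_k\le(1-t)f_k'+tr'.$$
Applying $H$ gives $Hf_k\le(1-t)Hf_k+tr'$. So $Hf\le Hf_k\le r'$. Now let $\delta\to0$. ∎

We fix one such set $X_f$ for each $f$.

### A.5 Counting memory values

Write $y_s$ for the linear function $x\mapsto x_s/\bar p(s)$.

*Proof of Theorem 3(a).* Choose $r^*\ge0$ with $\|r^*\|=1$ and $\bar p\cdot r^*=\kappa$. Then $\nu(s)=\bar p(s)r^*(s)/\kappa$ is a probability on $S$. Let $k=\lceil8\ln(2m)\rceil$. Draw $\mathbf s=(s_1,\dots,s_k)$ and $\mathbf t=(t_1,\dots,t_k)$ with independent entries of law $\nu$, and put
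$$f_{\mathbf s,\mathbf t}=\bigwedge_{i=1}^k(y_{s_i}+y_{t_i}),\qquad r_{\mathbf t}=\frac8k\sum_{i=1}^ky_{t_i}.$$
Call $(\mathbf s,\mathbf t)$ *good* if $r_{\mathbf t}\ge f_{\mathbf s,\mathbf t}$ on $X_{f_{\mathbf s,\mathbf t}}$.

We use the symmetrization argument familiar from learning theory. Swap $s_i$ with $t_i$ with probability $1/2$, independently for each $i$. This preserves the joint law. It also leaves the function $f=f_{\mathbf s,\mathbf t}$, and hence $X_f$, unchanged.

Fix $x\in X_f$. Over the random swaps, each index independently satisfies $y_{t_i}(x)\ge y_{s_i}(x)$ with probability at least $1/2$. Every such index has $y_{t_i}(x)\ge f(x)/2$. If there are at least $k/4$ of them, then $r_{\mathbf t}\cdot x\ge f(x)$. By Hoeffding's inequality, there are fewer with probability at most $e^{-k/8}$. So the pair is good with probability at least $1-me^{-k/8}\ge1/2$.

Fix $\mathbf s$ for which the pair is good with probability at least $1/2$ over $\mathbf t$, and let
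$$F=\mathbb E_{\mathbf t}\big[1_{\mathrm{good}}\,f_{\mathbf s,\mathbf t}\big].$$
This is a finite sum. By Lemmas 3 and 5, $HF\le\mathbb E\,r_{\mathbf t}=8r^*/\kappa$.

The point $q=\frac1k\sum_i\bar p(s_i)e_{s_i}$ lies in $C$, and $f_{\mathbf s,\mathbf t}(q)\ge1/k$ for every $\mathbf t$. Therefore
$$\frac1{2k}\le\|F\|\le\rho\|HF\|\le\frac{8\rho}\kappa.\qquad∎$$

*Proof of Theorem 3(c).* All the lemmas remain valid when $\rho$ is an upper bound on the price. Write $\rho=1+\varepsilon$.

First suppose that $\varepsilon\ge10^{-4}$, so that $\log\frac\rho{\rho-1}=O(1/\rho)$. Since $\rho<n=\kappa$, Theorem 1 gives $m\ge2$. Hence $\lceil8\ln(2m)\rceil=O(\log m)$, and part (a) gives $\log m=\Omega(n/\rho)$, as required.

Now suppose that $\varepsilon<10^{-4}$, and let $k=\lfloor n/2\rfloor$. Choose one state from the support of each of $2k$ hypotheses, and name these states $1,\dots,2k$. Since the supports are disjoint, $\|\sum_jc_jy_j\|=\max_jc_j$ for nonnegative coefficients $c_j$. For $\tau\in[-\frac12,\frac12]^k$, put
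$$f=\bigwedge_{i=1}^k2\sqrt{y_{2i-1}y_{2i}},\qquad r_\tau=\frac1{(1+2\varepsilon)k}\sum_{i=1}^k\big(e^{\tau_i}y_{2i-1}+e^{-\tau_i}y_{2i}\big).$$

We claim that $r_\tau\cdot x<f(x)$ for some $x\in X_f$. Suppose not, so that $Hf\le r_\tau$. The vector $a=\|r_\tau\|\sum_jy_j-r_\tau$ is nonnegative, and $H(f+a)\le\|r_\tau\|\sum_jy_j$. Hence $\|f+a\|\le\rho\|r_\tau\|$.

Let $q$ be supported on the chosen states, with $y_{2i-1}(q)=e^{-\tau_i}$ and $y_{2i}(q)=e^{\tau_i}$. Put $Y=\sum_jy_j(q)$, so that $Y\le2k\cosh\frac12$ and $q/Y\in C$. Evaluating $f+a$ at $q/Y$ gives
$$\frac{4\varepsilon}{1+2\varepsilon}=f(q)-r_\tau\cdot q\le\varepsilon\|r_\tau\|Y\le\frac{(e+1)\varepsilon}{1+2\varepsilon}.$$
This is false, which proves the claim.

A point $x$ as in the claim has $f(x)>0$, so we may define $\theta_i(x)=\frac12\ln\big(y_{2i}(x)/y_{2i-1}(x)\big)$. Then
$$e^{\tau_i}y_{2i-1}(x)+e^{-\tau_i}y_{2i}(x)\ge f(x)\cosh(\tau_i-\theta_i(x))\ge f(x)\Big(1+\tfrac12(\tau_i-\theta_i(x))^2\Big).$$
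So $r_\tau\cdot x<f(x)$ implies $\sum_i(\tau_i-\theta_i(x))^2<4k\varepsilon$.

Consequently, at most $m$ Euclidean balls of radius $\sqrt{4k\varepsilon}$ cover the cube $[-\frac12,\frac12]^k$. Each has volume at most $(8\pi e\varepsilon)^{k/2}$, which is at most $\varepsilon^{k/4}$ because $8\pi e<100<\varepsilon^{-1/2}$. It follows that
$$\ln m\ge\frac k4\ln\frac1\varepsilon=\Omega\Big(n\log\frac\rho{\rho-1}\Big).\qquad∎$$
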